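\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\U}{\mathcal{U}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Isoperimetry and Rigidity for Spaces of Negative Dimension and Infinite Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sharp isoperimetric inequality is obtained for proper metric-measure spaces $(X,d,\mu)$ of infinite mass which satisfy the Curvature-Dimension condition $\CD(K,N)$ with $K\geq0$ and $N<0$. No smoothness or non-branching is assumed. In positive dimension the optimal constant is determined by the growth of volume at infinity. In negative dimension it is determined by the density $\Theta$ of $\mu$ at the set $S$ where $\mu$ fails to be locally finite. For instance, in every such space with $K=0$:
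\[
\inf_{0<\mu(E)<\infty}\frac{P(E)}{(\abs{N}\mu(E))^{1-1/N}}=\Theta^{1/N}~,\qquad
\Theta:=\lim_{t\to0}\abs{N}\,t^{-N}\mu\set{d(\cdot,S)>t}~.
\]
When $\Theta<\infty$ we characterize the equality cases, prove a stability estimate whose constants depend only on the parameters, and show that a weighted Riemannian manifold on which equality is attained is a cone. A complemented Brunn--Minkowski inequality and sharp Hardy inequalities are also derived.
\end{abstract}

\section{Introduction}

A lower bound on the Ricci curvature forces sets of a given volume to have a large boundary, provided that the size of the ambient space is suitably normalized. When the total mass is finite it serves as the normalization, and one obtains the L\'evy--Gromov inequality and its many extensions. When the mass is infinite, another invariant has to take its place. The right invariant is known when the generalized dimension $N$ is larger than $1$, and when it is infinite. The purpose of this work is to find it when $N$ is negative, and to prove the corresponding sharp inequality. We first fix our terminology.

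Throughout, a \emph{space} is a proper metric space $(X,d)$ (closed balls are compact) with a Borel measure $\mu$, so that $\mu(X)=\infty$ and so that the closed set:
\[
S:=\set{x\in X \;;\; \mu(U)=\infty \text{ for every open } U\ni x}
\]
is $\mu$-null. We call $S$ the singular set; it may be empty. The Minkowski boundary measure and the perimeter of a Borel set $E$ with $\mu(E)<\infty$ are:
\[
\mu^+(E):=\liminf_{\eps\to0}\frac{\mu(E^\eps\setminus E)}{\eps}~,\qquad
P(E):=\inf\set{\liminf_{j\to\infty}\int\abs{\nabla f_j}d\mu}~.
\]
Here $E^\eps:=\set{d(\cdot,E)<\eps}$, $\abs{\nabla f}(x):=\limsup_{y\to x}\abs{f(y)-f(x)}/d(x,y)$, and the infimum is over all sequences of locally Lipschitz functions on $X\setminus S$ which tend to $1_E$ in $L^1(\mu)$.

For a weighted Riemannian manifold $(M^n,g,e^{-\psi}\mathrm{vol}_g)$, the Curvature-Dimension condition $\CD(K,N)$ is the requirement that:
\[
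\Ric_N:=\Ric_g+\nabla^2\psi-\frac{d\psi\otimes d\psi}{N-n}\geq Kg~.
\]
Its synthetic version for $N<0$ is due to Ohta \cite{Ohta}, and was extended to measures with a singular set by Magnabosco, Rigoni and Sosa \cite{MRS}; see Section \ref{sec:CD}. The simplest examples, with $K=0$, are Borell's convex measures \cite{Borell} of the form $W^{N-n}dx$ on $\Real^n$, where $W\geq0$ is convex.

In positive dimension the answer to our question is the following:

\begin{thm}[Brendle \cite{Brendle}, Balogh--Krist\'aly \cite{BK}]\label{thm:BK}
Let $(X,d,\mu)$ satisfy $\CD(0,N)$ with $N\in(1,\infty)$, and set $\Theta_\infty:=\lim_{t\to\infty}Nt^{-N}\mu(B(x,t))$. Then for all bounded Borel sets $E$:
\[
\mu^+(E)\geq\Theta_\infty^{1/N}\,(N\mu(E))^{1-1/N}~.
\]
\end{thm}

The three-dimensional Riemannian case is due to Agostiniani, Fogagnolo and Mazzieri \cite{AFM}, and the equality cases in the non-smooth setting were studied in \cite{APPS,CM}. For $N=\infty$, Han \cite{Han} obtained a sharp and rigid inequality in terms of the volume entropy. For $N<0$, the sharp inequalities for \emph{probability} measures on weighted manifolds were found by E.~Milman \cite{Milman}, and rigidity for $K>0$ was established by Mai \cite{Mai}. To our knowledge, sharp inequalities in the remaining case of negative dimension and infinite mass were previously known only for spaces given in advance as cones or warped products, which we discuss below.

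\subsection{The Isoperimetric Inequality}

Fix $K\geq0$ and $N<0$. Set $k:=\sqrt{K/(1-N)}$, and for $t>0$:
\[
s(t):=\begin{cases}\sinh(kt)/k & K>0\\ t & K=0\end{cases}~,\qquad
\varphi:=s^{N-1}~,\qquad \Phi(t):=\int_t^\infty\varphi~,\qquad I:=\varphi\circ\Phi^{-1}~.
\]
Note that $\Phi$ is a decreasing bijection of $(0,\infty)$. We put $\Phi(\infty)=I(0)=0$. Given a space, denote:
\[
r:=d(\cdot,S)~,\qquad X_t:=\set{r>t}~,
\]
with $r\equiv\infty$ if $S=\emptyset$.

\begin{thm}\label{thm:main}
Let $(X,d,\mu)$ be a space satisfying $\CD(K,N)$ with $K\geq0$ and $N<0$. Then the limit:
\[
\Theta:=\lim_{t\to0}\frac{\mu(X_t)}{\Phi(t)}\in(0,\infty]
\]
exists, and every Borel set $E$ with $\mu(E)<\infty$ satisfies:
\begin{equation}\label{eq:main}
\mu^+(E)\geq P(E)\geq\Theta\, I\brac{\mu(E)/\Theta}~.
\end{equation}
When $\Theta=\infty$, the right-hand side stands for its limiting value $\sqrt{K(1-N)}\,\mu(E)$. The bound is optimal for all values of $K$, $N$, $\Theta$ and $\mu(E)$.
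\end{thm}

When $K=0$, the constant is optimal in each individual space:

\begin{thm}\label{thm:constant}
In every space satisfying $\CD(0,N)$ with $N<0$:
\[
\inf_{0<\mu(E)<\infty}\frac{P(E)}{(\abs N\mu(E))^{1-1/N}}
=\inf_{0<\mu(E)<\infty}\frac{\mu^+(E)}{(\abs N\mu(E))^{1-1/N}}=\Theta^{1/N}~.
\]
In particular, these infima are positive if and only if $\Theta<\infty$, which requires $S\neq\emptyset$.
\end{thm}

Thus the formula of Theorem \ref{thm:BK} persists for $N<0$, once large balls are replaced by complements of small neighborhoods of the singular set. Since $1/N<0$, a larger density now gives a weaker inequality. For $K<0$ no positive lower bound in terms of these data is possible, see Remark \ref{rem:negative-K}.

For the density $\abs{x}^{N-n}$ on $\Real^n$, inequality (\ref{eq:main}) is due to D\'{\i}az, Harman, Howe and Thompson \cite{DHHT}. Howe \cite{Howe} treated warped products with log-convex radial density, and Ca\~nete and Rosales \cite{CR} studied stable hypersurfaces in cones with homogeneous densities. E.~Milman and Rotem \cite{MR} proved the sharp inequality for all measures on a normed space which are homogeneous of degree $N<0$, and for densities with a log-convex radial part. The results of \cite{Howe,MR} require no curvature condition. They rely instead on the given polar structure, in which all rays carry the same density up to scaling. No such structure is available in a general $\CD(K,N)$ space, and when it is present we obtain it as a \emph{consequence} of equality.

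\subsection{Stability and Rigidity}

\begin{thm}\label{thm:stability}
In the setting of Theorem \ref{thm:main}, assume that $\Theta<\infty$ and $0<\mu(E)<\infty$. Define $R$, $v$ and $\beta$ by:
\[
\mu(E)=\Theta\,\Phi(R)=\Theta v~,\qquad \mu(E\setminus X_R)=\Theta\beta~.
\]
Then $\mu(E\triangle X_R)\leq2\Theta\beta$, and:
\begin{equation}\label{eq:stability}
P(E)-\Theta I(v)\geq\Theta\brac{I(v+\beta)-2I(v)+I(v-\beta)}~.
\end{equation}
In particular:
\begin{enumerate}
\item $P(E)=\Theta I(v)$ if and only if $E$ coincides with $X_R$ up to a null-set and $\mu(X_t)=\Theta\,\Phi(t)$ for all $t>0$.
\item If $K=0$ then:
\begin{equation}\label{eq:quadratic}
P(E)\geq\Theta^{1/N}(\abs N\mu(E))^{1-1/N}\brac{1+\frac{1-N}{8N^2}\brac{\frac{\mu(E\triangle X_R)}{\mu(E)}}^2}~,
\end{equation}
and the exponent $2$ cannot be lowered.
\end{enumerate}
\end{thm}

In the smooth setting, equality determines the metric as well:

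\begin{thm}\label{thm:rigidity}
In the setting of Theorem \ref{thm:stability}, assume that $X$ is the metric completion of a connected smooth Riemannian manifold $(M^n,g)$ without boundary, that $S=X\setminus M$, and that $\mu=e^{-\psi}\mathrm{vol}_g$ with $\psi$ smooth and $\Ric_N\geq Kg$. If $P(E)=\Theta I(v)$, then $S$ is a single point, and there are a closed Riemannian manifold $(\Sigma,g_\Sigma)$ and a smooth measure $\eta$ on $\Sigma$ of total mass $\Theta$, so that:
\[
M=(0,\infty)\times\Sigma~,\qquad g=dr^2+s(r)^2g_\Sigma~,\qquad \mu=s(r)^{N-1}dr\otimes\eta~.
\]
\end{thm}

\subsection{Method and Functional Versions}

Theorem \ref{thm:BK} is proved in \cite{BK} by interpolating between $E$ and a very large ball. In negative dimension, a neighborhood of a singular point contains sets of arbitrarily large measure and arbitrarily small diameter. Using these as targets, we show in Section \ref{sec:contraction} that moving towards $S$ at unit speed does not decrease the measure $\mu/\varphi(r)$. This serves as our substitute for polar coordinates. The argument is a counterpart of the passage from the Curvature-Dimension condition to the measure contraction property in positive dimension \cite{Sturm,OhtaMCP}.

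The isoperimetric inequalities are deduced in Section \ref{sec:isop}, and the equality cases in Section \ref{sec:equality}. There we use the familiar calibration of a weighted perimeter by the radial vector field (see e.g. \cite{KZ}, and \cite{BDR} for a quantitative form), and, as in \cite{Howe,MR}, the convexity of $I$. Sobolev and Hardy inequalities are obtained in Section \ref{sec:functional}. For example, if $S\neq\emptyset$ and $p\geq1$ then:
\[
\int\abs{\nabla f}^pd\mu\geq\brac{\frac{p-N}{p}}^p\int\frac{\abs f^p}{r^p}\,d\mu
\]
for all Lipschitz $f$ with compact support in $X\setminus S$, and the constant is optimal whenever $\Theta<\infty$.

\section{Spaces of Negative Dimension: definitions and examples}\label{sec:CD}

The set $X\setminus S$ is locally compact and $\sigma$-compact, and $\mu$ is locally finite on it. Consequently $\mu$ is finite on compact subsets of $X\setminus S$, and is inner regular with respect to them. When $S\neq\emptyset$, the function $r$ is $1$-Lipschitz, and every point has a nearest point in $S$.

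For $t\in(0,1)$ and $\ell>0$ set:
\[
\sigma_t(\ell):=\frac{s(t\ell)}{s(\ell)}~,\qquad \tau_t(\ell):=t^{1/N}\sigma_t(\ell)^{1-1/N}~,
\]
and put $\sigma_t(0)=\tau_t(0)=t$. Since $s$ is convex we have $\sigma_t\leq t$, and therefore:
\begin{equation}\label{eq:tau}
\tau_t(\ell)\leq t~,\qquad \tau_t(\ell)^N=t\,\frac{\varphi(t\ell)}{\varphi(\ell)}~.
\end{equation}
Given a probability measure $\nu=\rho\mu$, let $\U(\nu):=\int\rho^{1-1/N}d\mu$. If $\nu$ is not absolutely continuous, set $\U(\nu)=\infty$. H\"older's inequality shows that if $\U(\nu)$ and $\mu(Z)$ are finite, then:
\begin{equation}\label{eq:Holder}
\nu(Z)^{1-1/N}\leq\U(\nu)\,\mu(Z)^{-1/N}~.
\end{equation}

\begin{defn}\label{def:CD}
We say that $(X,d,\mu)$ satisfies $\CD(K,N)$ if the following holds. For any two probability measures $\nu_i=\rho_i\mu$, $i=0,1$, with bounded densities and with compact supports in $X\setminus S$, there are an optimal coupling $\pi$ for the cost $d^2$ and a $W_2$-geodesic $(\nu_t)$ between them, so that for all $t\in(0,1)$:
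\begin{equation}\label{eq:CD}
\U(\nu_t)\leq\int\brac{\tau_{1-t}(d(x,y))\rho_0(x)^{-1/N}+\tau_t(d(x,y))\rho_1(y)^{-1/N}}d\pi(x,y)~.
\end{equation}
\end{defn}

\begin{rem}
In \cite{Ohta,MRS}, inequality (\ref{eq:CD}) is required for more general marginals and for all $N'\in[N,0)$. Our results therefore apply under those definitions as well.
\end{rem}

We will use the following standard fact. Given a $W_2$-geodesic and $t\in(0,1)$, there is a random triple $(x,z,y)$ with marginals $\nu_0,\nu_t,\nu_1$, so that $(x,y)$ is an optimal coupling and almost surely:
\begin{equation}\label{eq:triple}
d(x,z)=t\,d(x,y)~,\qquad d(z,y)=(1-t)\,d(x,y)~.
\end{equation}
To see this, glue optimal couplings of $(\nu_0,\nu_t)$ and $(\nu_t,\nu_1)$, and inspect the equality case in the $L^2$ triangle inequality.

The following examples are well known (cf. \cite{Borell,Ohta,MRS}). We include the short verification, since our sharpness assertions rely on them.

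\begin{lem}\label{lem:examples}
Let $\Omega\subset\Real^n$ be closed and convex with non-empty interior. Let $W:\Omega\to[0,\infty)$ be continuous and positive almost everywhere, and assume that for all $x,y\in\Omega$ and $t\in(0,1)$:
\[
W((1-t)x+ty)\leq\sigma_{1-t}(\abs{x-y})W(x)+\sigma_t(\abs{x-y})W(y)~.
\]
Then $(\Omega,\abs\cdot,W^{N-n}dx)$ satisfies $\CD(K,N)$.
\end{lem}
\begin{proof}
Let $F$ be the Brenier map from $\nu_0$ to $\nu_1$, let $F_t:=(1-t)Id+tF$, and let $\nu_t=\rho_t\mu$ be the push-forward of $\nu_0$ by $F_t$. By the change of variables formula of McCann \cite{McCann}, for $\nu_0$-almost every $x$:
\[
\rho_t(F_tx)^{-1/N}=c(x)\,G\brac{W(F_tx),\det(DF_t(x))^{1/n}}~,\qquad G(a,b):=a^{1-n/N}b^{n/N}~,
\]
where $c(x)$ does not depend on $t$. The function $G$ is convex and homogeneous of degree one, increasing in $a$ and decreasing in $b$. Moreover, $\det(DF_t)^{1/n}$ is concave in $t$. Evaluating $\sigma$ at $\abs{x-Fx}$, we obtain:
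\[
\rho_t(F_tx)^{-1/N}\leq G(\sigma_{1-t},1-t)\rho_0(x)^{-1/N}+G(\sigma_t,t)\rho_1(Fx)^{-1/N}~.
\]
Since $G(\sigma_t,t)=t(\sigma_t/t)^{1-n/N}\leq\tau_t$, integration with respect to $\nu_0$ yields (\ref{eq:CD}).
\end{proof}

\begin{rem}\label{rem:models}
The choice $W=s$ on $[0,\infty)$ gives the \emph{model space} $([0,\infty),\Theta\varphi(t)dt)$, as multiplying $\mu$ by a constant does not affect (\ref{eq:CD}). The choice $W(t)=e^{kt}$ gives $(\Real,e^{(N-1)kt}dt)$, for which $S=\emptyset$. When $K=0$ we may use any convex $W$ on $\Real^n$ which is positive except for a zero at the origin. In that case $S=\set0$, and by monotone convergence:
\[
\Theta=\int_{S^{n-1}}W_0(\omega)^{N-n}d\omega~,\qquad W_0(\omega):=\lim_{t\to0^+}W(t\omega)/t~.
\]
\end{rem}

\section{Contraction Towards the Singular Set}\label{sec:contraction}

From here on, $(X,d,\mu)$ is a space satisfying $\CD(K,N)$ with $K\geq0$ and $N<0$. In the first three subsections we assume that $S\neq\emptyset$.

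\subsection{Contraction by a fixed ratio}

For a compact set $A\subset X\setminus S$ and $t\in(0,1)$, denote:
\[
Z_t(A):=\set{z\;;\;\exists x\in A\;\;\; d(x,z)=t\,r(x)~,~r(z)=(1-t)r(x)}~.
\]

\begin{lem}\label{lem:ratio}
For every non-empty compact $A\subset X\setminus S$:
\[
\mu(Z_t(A))\geq(1-t)\,\min_{x\in A}\frac{\varphi((1-t)r(x))}{\varphi(r(x))}\;\mu(A)~.
\]
\end{lem}
\begin{proof}
We may assume that $\mu(A)>0$. Set $\nu_0:=\mu|_A/\mu(A)$ and $a:=\min_Ar>0$. Given $\delta\in(0,1)$, partition $A$ into finitely many non-empty Borel sets $A_i$ of diameter at most $\delta$. Let $o_i\in S$ be nearest to some point of $A_i$. As $\mu(B(o_i,\delta)\setminus S)=\infty$, there is a compact set $B_i\subset B(o_i,\delta)\setminus S$ with $\mu(B_i)\geq1/\delta$. The probability measure:
\[
\nu_1:=\sum_i\nu_0(A_i)\frac{\mu|_{B_i}}{\mu(B_i)}
\]
has density $\rho_1\leq\delta$.

We claim that for \emph{every} optimal coupling $\pi$ of $\nu_0$ and $\nu_1$:
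\begin{equation}\label{eq:nearest}
\int\abs{d(x,y)-r(x)}d\pi\leq C\delta~,
\end{equation}
where $C$ depends only on $A$. Indeed, $d(x,y)\leq r(x)+3\delta$ on $A_i\times B_i$, so by optimality $\int d(x,y)^2d\pi\leq\int(r+3\delta)^2d\nu_0$. Since $d^2-r^2\geq2r(d-r)$, it follows that:
\[
\int2r(x)\brac{d(x,y)-r(x)+\delta}d\pi\leq\int(8\delta r+9\delta^2)\,d\nu_0~.
\]
The expression in brackets on the left is non-negative $\pi$-almost everywhere, because $r(y)\leq\delta$. As $r(x)\geq a$, this proves (\ref{eq:nearest}).

Let $(\nu_t)$ be the geodesic provided by Definition \ref{def:CD}. The second summand in (\ref{eq:CD}) is at most $\delta^{-1/N}$, and $\tau_{1-t}$ is bounded and continuous. Hence by (\ref{eq:nearest}):
\begin{equation}\label{eq:entropy-bound}
\limsup_{\delta\to0}\U(\nu_t)\leq\mu(A)^{1/N}\max_{x\in A}\tau_{1-t}(r(x))~.
\end{equation}
For $0<\gamma<(1-t)a$, consider:
\[
Z^\gamma:=\set{z\;;\;\exists x\in A\;\;\; d(x,z)\leq t\,r(x)+\gamma~,~r(z)\leq(1-t)r(x)+\gamma}~.
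\]
Since $r$ is $1$-Lipschitz and $A$ is compact, these are compact subsets of $X\setminus S$ which decrease to $Z_t(A)$ as $\gamma\to0$. A triple as in (\ref{eq:triple}) satisfies $r(z)\leq(1-t)d(x,y)+\delta$. Applying (\ref{eq:nearest}) to the law of $(x,y)$, we see that $\nu_t(Z^\gamma)\to1$ as $\delta\to0$. Together with (\ref{eq:Holder}) and (\ref{eq:entropy-bound}), this gives:
\[
\mu(Z^\gamma)\geq\mu(A)\min_{x\in A}\tau_{1-t}(r(x))^N~.
\]
It remains to let $\gamma\to0$ and recall (\ref{eq:tau}).
\end{proof}

\subsection{Contraction by a fixed distance}

For $\eps>0$ and a compact set $C\subset X_\eps$, define the compact set:
\[
T_\eps C:=\set{z\;;\;\exists x\in C\;\;\; d(x,z)=\eps~,~r(z)=r(x)-\eps}~.
\]

\begin{prop}\label{prop:distance}
For every compact $C\subset X_\eps$ and every continuous $w:(0,\infty)\to[0,\infty)$:
\begin{equation}\label{eq:distance}
\int_{T_\eps C}w(r)\,d\mu\geq\int_Cw(r-\eps)\frac{\varphi(r-\eps)}{\varphi(r)}\,d\mu~.
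\end{equation}
\end{prop}
\begin{proof}
For all $\lambda>0$ we have $T_\eps(C\cap\set{w(r-\eps)\geq\lambda})=T_\eps C\cap\set{w(r)\geq\lambda}$. Integrating over $\lambda$, we see that it is enough to treat $w\equiv1$. We will apply Lemma \ref{lem:ratio} to thin shells and average over their position. The factor $1-t$ is recovered because the contracted shells are thinner by exactly this factor.

Assume that $C\neq\emptyset$, and write $J:=\varphi(r-\eps)/\varphi(r)$, $a:=\min_Cr>\eps$ and $b:=\max_Cr$. Let $0<\delta<(a-\eps)/2$. For $u\in[a-\delta,b]$ put:
\[
A_u:=C\cap\set{u\leq r\leq u+\delta}~,\qquad t(u):=\eps/u~.
\]
Below, $o(1)$ denotes quantities tending to $0$ with $\delta$, uniformly in $u$. By Lemma \ref{lem:ratio} and the uniform continuity of $\log\varphi$ on compact subsets of $(0,\infty)$:
\begin{equation}\label{eq:shell}
\frac{\mu(Z_{t(u)}(A_u))}{1-t(u)}\geq(1-o(1))\int_{A_u}J\,d\mu~.
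\end{equation}
Next, the sets:
\[
D_\delta:=\set{z\;;\;\exists x\in C\;\;\;\eps\leq d(x,z)\leq\eps+\delta~,~r(z)=r(x)-d(x,z)}
\]
are compact subsets of $\set{r\geq(a-\eps)/2}$ which decrease to $T_\eps C$ as $\delta\to0$, and:
\begin{equation}\label{eq:inclusion}
Z_{t(u)}(A_u)\subset D_\delta\cap\set{u-\eps\leq r\leq u-\eps+\delta(1-t(u))}~.
\end{equation}
Fix $z\in D_\delta$ and let $\ell:=r(z)$. If $z$ belongs to the right-hand side of (\ref{eq:inclusion}), then $u\leq\ell+\eps$. Hence $1-t(u)\leq\ell/(\ell+\eps)$, and so:
\[
\ell+\eps-\delta\frac{\ell}{\ell+\eps}\leq u\leq\ell+\eps~.
\]
The integral of $1/(1-t(u))=u/(u-\eps)$ over this interval is $(1+o(1))\delta$, uniformly in $z$. On the other hand, each point of $C$ lies in $A_u$ for an interval of $u$'s of length $\delta$. We now insert (\ref{eq:inclusion}) into (\ref{eq:shell}) and integrate over $u$. By Fubini's theorem:
\[
(1+o(1))\,\delta\,\mu(D_\delta)\geq(1-o(1))\,\delta\int_CJ\,d\mu~.
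\]
Dividing by $\delta$ and letting $\delta\to0$ concludes the proof.
\end{proof}

\subsection{The density at the singular set}

The next statement plays the role of the Bishop--Gromov theorem.

\begin{cor}\label{cor:density}
The limit $\Theta\in(0,\infty]$ exists. If $\mu(X_t)<\infty$ for all $t>0$, then the push-forward of $\mu$ by $r$ is of the form:
\[
r_*\mu=\theta(t)\varphi(t)\,dt~,
\]
where $\theta:(0,\infty)\to[0,\infty)$ is non-increasing and $\theta(0+)=\Theta$.
\end{cor}
\begin{proof}
If $\mu(X_t)=\infty$ for some $t>0$, then trivially $\Theta=\infty$. Otherwise, $\xi:=(r_*\mu)/\varphi$ is a non-zero locally finite measure on $(0,\infty)$. Let $0\leq\chi\in C_c^\infty(0,\infty)$. Apply (\ref{eq:distance}) with $w=\chi/\varphi$ to compact sets exhausting $X_\eps$. This gives $\int\chi\,d\xi\geq\int\chi(\cdot-\eps)\,d\xi$, and hence $\int\chi'\,d\xi\geq0$. So the distributional derivative of $\xi$ is non-positive, which means that $\xi$ has a non-increasing density $\theta$. As $\Phi(0+)=\infty$, we have $\mu(X_t)/\Phi(t)=\int_t^\infty\theta\varphi\,/\int_t^\infty\varphi\to\theta(0+)>0$.
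\end{proof}

\subsection{Spaces with no singular points}

If $S=\emptyset$ then $X_t=X$ and $\Theta=\infty$. In that case we send the target to infinity.

\begin{lem}\label{lem:infinity}
If $S=\emptyset$, then for all compact $C$ and all $\eps>0$:
\[
\mu\set{d(\cdot,C)\leq\eps}\geq e^{(1-N)k\eps}\mu(C)~.
\]
\end{lem}
\begin{proof}
We may assume that $k>0$ and $\mu(C)>0$. Fix $x_0\in X$, and let $B_L:=\set{L\leq d(x_0,\cdot)\leq L+1}$. Balls have finite measure and $\mu(X)=\infty$, so $\mu(B_L)\geq L^{-2}$ for infinitely many integers $L$. For such $L$, apply (\ref{eq:CD}) to the normalized restrictions of $\mu$ to $C$ and $B_L$, with $t=\eps/L$. On $C\times B_L$ we have $d(x,y)=L+O(1)$. Consequently, uniformly on this set as $L\to\infty$:
\[
\tau_{1-t}(d)\to e^{-k\eps(1-1/N)}~,\qquad \tau_t(d)\,\mu(B_L)^{1/N}=O\brac{L^{-3/N}e^{-kL(1-1/N)}}\to0~.
\]
By (\ref{eq:triple}), $\nu_t$ is concentrated on $\set{d(\cdot,C)\leq\eps+O(1/L)}$. The assertion follows from (\ref{eq:Holder}) by passing to the limit.
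\end{proof}

\section{Isoperimetric Inequalities}\label{sec:isop}

Denote:
\[
H:=-\frac{\varphi'}{\varphi}=(1-N)\frac{s'}{s}~.
\]
This function is strictly decreasing, $H(t)\geq(1-N)/t$, and $H(\infty)=(1-N)k=\sqrt{K(1-N)}$. Since $I'=H\circ\Phi^{-1}$, the function $I$ is strictly convex and $I'(0)=H(\infty)$. This explains our convention for $\Theta=\infty$.

\subsection{A linear lower bound}

\begin{lem}\label{lem:weighted}
Assume that $S\neq\emptyset$. Let $w:(0,\infty)\to[0,\infty)$ be $C^1$, and let $f$ be Lipschitz with compact support in $X\setminus S$. Then:
\begin{equation}\label{eq:weighted}
\int w(r)\abs{\nabla f}d\mu\geq\int(Hw-w')(r)\abs f\,d\mu~.
\end{equation}
\end{lem}
\begin{proof}
We may assume that $f\geq0$. Let $f_\eps(z):=\max\set{f(x)\;;\;d(x,z)\leq\eps}$. For small $\eps$ the support of $f$ lies in $X_\eps$, and $T_\eps\set{f\geq\lambda}\subset\set{f_\eps\geq\lambda}$ for all $\lambda>0$. Integrating (\ref{eq:distance}) over $\lambda$, we obtain:
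\[
\int w(r)\frac{f_\eps-f}{\eps}\,d\mu\geq\int f\;\frac{(w\varphi)(r-\eps)-(w\varphi)(r)}{\eps\,\varphi(r)}\,d\mu~.
\]
As $\eps\to0$, the right-hand side tends to that of (\ref{eq:weighted}). The functions $(f_\eps-f)/\eps$ are uniformly bounded, vanish outside a fixed compact subset of $X\setminus S$, and have upper limit at most $\abs{\nabla f}$. The reverse Fatou lemma now yields (\ref{eq:weighted}).
\end{proof}

\begin{prop}\label{prop:linear}
If $f\in L^1(\mu)$ is locally Lipschitz on $X\setminus S$, then:
\begin{equation}\label{eq:linear-f}
\int\abs{\nabla f}d\mu\geq\int H(r)\abs f\,d\mu~.
\end{equation}
Consequently, for every Borel set $E$ with $\mu(E)<\infty$:
\begin{equation}\label{eq:linear}
\mu^+(E)\geq P(E)\geq\int_EH(r)\,d\mu~.
\end{equation}
\end{prop}
\begin{proof}
Fix $x_0\in X$, and set $\zeta_L:=\min(1,(2-d(x_0,\cdot)/L)_+)$. Multiplying $f$ by $\zeta_L$ increases $\int\abs{\nabla f}d\mu$ by at most $\frac1L\int\abs f d\mu$. By monotone convergence, we may therefore assume that $f$ has bounded support. If $S=\emptyset$, then (\ref{eq:linear-f}) follows by the previous proof with $w\equiv1$, using Lemma \ref{lem:infinity} in place of (\ref{eq:distance}).

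Assume that $S\neq\emptyset$. Given $c>0$, let $w(t):=t/(t+c)$. Then:
\[
(Hw-w')(t)=w(t)\brac{H(t)-\frac{c}{t(t+c)}}\geq0~,
\]
since $H(t)>1/t$. Apply (\ref{eq:weighted}) to the product of $f$ and $\min(1,(r/\delta-1)_+)$. The slope of this cutoff is at most $1/\delta$ and vanishes outside $\set{r\leq2\delta}$, and on that set $w(r)\leq2\delta/c$. Its contribution to the left-hand side is thus at most $\frac2c\int_{\set{r\leq2\delta}}\abs fd\mu$, which tends to $0$ with $\delta$. Hence (\ref{eq:weighted}) holds for $f$ itself. Using $w\leq1$ and letting $c\to0$, Fatou's lemma gives (\ref{eq:linear-f}).

The second inequality in (\ref{eq:linear}) follows from (\ref{eq:linear-f}) by another application of Fatou's lemma. For the first, consider:
\[
g_\eps:=\min\brac{1,\frac{(\eps-\eps^2-d(\cdot,E))_+}{\eps-2\eps^2}}~.
\]
Both $\abs{g_\eps-1_E}$ and $(\eps-2\eps^2)\abs{\nabla g_\eps}$ are bounded by the indicator of $E^\eps\setminus E$. If $\mu^+(E)<\infty$, letting $\eps\to0$ along a sequence realizing $\mu^+(E)$ shows that $P(E)\leq\mu^+(E)$.
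\end{proof}

\subsection{The sharp inequality}

We will need the following form of the bathtub principle.

\begin{lem}\label{lem:bathtub}
Assume that $\Theta<\infty$, and let $0<a<b\leq\infty$. Let $F\subset\set{r\leq b}$ be a Borel set with $\mu(F)=\Theta\int_a^b\varphi$. Then for every non-increasing $h:(0,\infty)\to[0,\infty]$ with $h(a)<\infty$:
\[
\int_Fh(r)\,d\mu\geq\Theta\int_a^bh\varphi~.
\]
\end{lem}
\begin{proof}
By Corollary \ref{cor:density}, $r_*(\mu|_F)=e\,\varphi\,dt$ on $(0,b)$, with $0\leq e\leq\Theta$. Therefore $(h-h(a))(e-\Theta1_{(a,b)})\geq0$ on $(0,b)$. Integrate this against $\varphi$, and use that $\int_0^b(e-\Theta1_{(a,b)})\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence of $\Theta$ was shown in Section \ref{sec:contraction}. If $\Theta=\infty$, then (\ref{eq:main}) follows from (\ref{eq:linear}), as $H\geq H(\infty)$. If $\Theta<\infty$ and $\mu(E)=\Theta\Phi(R)>0$, then by (\ref{eq:linear}) and Lemma \ref{lem:bathtub}:
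\[
P(E)\geq\Theta\int_R^\infty H\varphi=\Theta\varphi(R)=\Theta\,I(\mu(E)/\Theta)~.
\]
For $\Theta<\infty$, equality holds for all half-lines $(R,\infty)$ in the model space of Remark \ref{rem:models}. For $\Theta=\infty$ and $K>0$, it holds for all right half-lines in $(\Real,e^{(N-1)kt}dt)$. For $\Theta=\infty$ and $K=0$, intervals of a given measure in $(\Real,c\,dt)$ have boundary measure $2c$, which is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
When $K=0$ we have $\Phi(t)=t^N/\abs N$ and $I(v)=(\abs Nv)^{1-1/N}$. By Theorem \ref{thm:main}, both infima are at least $\Theta^{1/N}$, and the first does not exceed the second. It remains to show that if $c>0$ satisfies:
\begin{equation}\label{eq:assumed}
\mu^+(E)\geq c\,(\abs N\mu(E))^{1-1/N}\quad\text{whenever }\mu(E)<\infty~,
\end{equation}
then $c\leq\Theta^{1/N}$.

Let $t>0$, and let $C\subset X_t$ be compact with $\mu(C)>0$. For $\eps\in[0,t]$ the set $C_\eps:=\set{d(\cdot,C)\leq\eps}$ is a compact subset of $X\setminus S$. Thus $V(\eps):=\mu(C_\eps)$ is finite and non-decreasing. At its points of differentiability $V'(\eps)\geq\mu^+(C_\eps)$. By (\ref{eq:assumed}), the non-increasing positive function $(\abs NV)^{1/N}$ therefore has derivative at most $-c$ almost everywhere. It follows that $ct\leq(\abs N\mu(C))^{1/N}$, that is, $\mu(C)\leq c^N\Phi(t)$. Taking the supremum over $C$ and letting $t\to0$, we obtain $\Theta\leq c^N$, as required. This argument also covers $S=\emptyset$, where it shows that no such $c$ exists.
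\end{proof}

\begin{rem}\label{rem:negative-K}
The assumption $K\geq0$ cannot be dropped. On $([0,\infty),W^{N-1}dt)$ we have $\Ric_N=(1-N)W''/W$. Given $K<0$ and a large $L$, let $W(t)=t$ on $[0,L]$. Continue $W$ by reducing its slope to zero subject to $W''\geq KL/(1-N)$, keeping it constant on a long interval, and then extending it convexly with linear growth. Then $\Ric_N\geq K$ and $\abs Nt^{-N}\mu(X_t)\to1$ as $t\to0$. However, any prescribed measure is attained by a half-line of boundary measure at most $L^{N-1}$, once the interval on which $W$ is constant is long enough.
\end{rem}

\subsection{A complemented Brunn--Minkowski inequality}

Theorem \ref{thm:main} has the following global version. It has the form of the one-sided complemented Brunn--Minkowski inequality which was introduced in \cite{MR} for measures on $\Real^n$.

\begin{cor}
If $\Theta<\infty$, then for every Borel set $A$ with $\mu(X\setminus A)<\infty$ and every $t>0$:
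\[
\mu(X\setminus A^t)\leq\Theta\,\Phi\brac{\Phi^{-1}\brac{\mu(X\setminus A)/\Theta}+t}~.
\]
\end{cor}
\begin{proof}
Since $\mu(X\setminus A)<\infty$, the closure of $A$ contains $S$, and so $r\geq t$ outside $A^t$. Let $C\subset X\setminus A^t$ be compact, with $\mu(C)=\Theta\Phi(R)>0$. By Corollary \ref{cor:density} we have $R\geq t$. For $0<\eps<t$ the set $T_\eps C$ is disjoint from $A$. The function $h:=\varphi(\cdot-\eps)/\varphi$, extended by $+\infty$ on $(0,\eps]$, is non-increasing because $H$ is. By Proposition \ref{prop:distance} and Lemma \ref{lem:bathtub}:
\[
\mu(X\setminus A)\geq\int_Ch(r)\,d\mu\geq\Theta\,\Phi(R-\eps)~.
\]
Solve for $R$, let $\eps\to t$, and take the supremum over $C$.
\end{proof}

\section{Stability and Equality Cases}\label{sec:equality}

\subsection{General spaces}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
We have $\mu(E\cap X_R)=\Theta(v-\beta)$, while $\mu(X_R)\leq\Theta v$ by Corollary \ref{cor:density}. Hence $\mu(X_R\setminus E)\leq\Theta\beta$, and so $\mu(E\triangle X_R)\leq2\Theta\beta$.

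Now apply Lemma \ref{lem:bathtub} with $h=H$ to each of the two parts of $E$. For $E\cap X_R$ use $a=\Phi^{-1}(v-\beta)$ and $b=\infty$. For $E\setminus X_R$ use $a=\Phi^{-1}(v+\beta)$ and $b=R$. This gives:
\[
\int_{E\cap X_R}H(r)\,d\mu\geq\Theta I(v-\beta)~,\qquad\int_{E\setminus X_R}H(r)\,d\mu\geq\Theta\brac{I(v+\beta)-I(v)}~,
\]
where either inequality is trivial if the corresponding part is null. Summing and using (\ref{eq:linear}), we obtain (\ref{eq:stability}).

\begin{enumerate}
\item If $P(E)=\Theta I(v)$, then $\beta=0$ by the strict convexity of $I$. Thus $E=X_R$ up to a null-set, and $\mu(X_R)=\Theta\Phi(R)$. Since $\theta\leq\Theta$, we get $\theta=\Theta$ almost everywhere on $(R,\infty)$, and by monotonicity on all of $(0,\infty)$. Conversely, assume that $\mu(X_t)=\Theta\Phi(t)$ for all $t$. As $(X_R)^\eps\subset X_{R-\eps}$, we have $P(X_R)\leq\mu^+(X_R)\leq\Theta\varphi(R)$, and so equality holds.

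\item When $K=0$, $I(v)$ is a multiple of $v^q$ with $q=1-1/N>1$. For $x\in[0,1]$:
\[
(1+x)^q+(1-x)^q-2=q(q-1)\int_0^x(x-y)\brac{(1+y)^{q-2}+(1-y)^{q-2}}dy~.
\]
One of the two powers in the integrand is at least $1$, so this is at least $q(q-1)x^2/2$. Inequality (\ref{eq:quadratic}) follows by taking $x=\beta/v\geq\mu(E\triangle X_R)/(2\mu(E))$, since $q(q-1)=(1-N)/N^2$.

To see that the exponent is optimal, equip $\Real^n$ with $\abs x^{N-n}dx$, and let $E$ be the complement of the unit ball centered at $\eps e_1$. Its measure and boundary measure are smooth even functions of $\eps$ near $0$, so the deficit in (\ref{eq:main}) is $O(\eps^2)$. On the other hand $R=1+O(\eps^2)$, and so $\mu(E\triangle X_R)$ is of order $\abs\eps$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Weighted Riemannian manifolds}

The next proof follows the classical scheme for splitting and volume-cone theorems: equality in a Laplacian comparison, elliptic regularity, and then Bochner's formula. See Wylie \cite{Wylie} for this scheme in dimensions $N\leq1$.

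\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Since $\Theta<\infty$ we have $S\neq\emptyset$, and by Theorem \ref{thm:stability} we know that $r_*\mu=\Theta\varphi\,dt$. The space $X$ is a proper length space, so each point is joined by a geodesic to a nearest point of $S$. Hence $\abs{\nabla r}=1$ wherever $r$ is differentiable in $M$. Denote $\Delta_\mu:=\Delta-\langle\nabla\psi,\nabla\cdot\rangle$.

We first show that $\Delta_\mu r\leq-H(r)$ in the sense of distributions. Let $0\leq f\in C_c^\infty(M)$, let $Q\subset M$ be a compact neighborhood of its support, and let $\eps$ be small. Suppose that $z\in T_\eps\set{f\geq\lambda}$ for some $\lambda>0$, and that $r$ is differentiable at $z$. Then $r$ increases at unit rate along a geodesic of length $\eps$ from $z$ to a point of $\set{f\geq\lambda}$. The initial velocity of this geodesic must be $\nabla r(z)$. Integrating (\ref{eq:distance}) over $\lambda$, we obtain:
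\[
\int_Qf\brac{\exp_z(\eps\nabla r(z))}d\mu(z)\geq\int f\,\frac{\varphi(r-\eps)}{\varphi(r)}\,d\mu~.
\]
The two sides agree at $\eps=0$. Comparing their derivatives there yields:
\[
\mathcal D(f):=\int\brac{\langle\nabla f,\nabla r\rangle-H(r)f}d\mu\geq0~.
\]
So $\mathcal D$ is a non-negative Radon measure on $M$. By mollification, the formula defining it remains valid for compactly supported Lipschitz functions.

Next, test $\mathcal D$ on $\zeta_L\,\chi(r)$, where $0\leq\chi\in C_c^\infty(0,\infty)$ and $\zeta_L$ is the cutoff from the proof of Proposition \ref{prop:linear}. The support of $\chi(r)$ has finite measure, so we may let $L\to\infty$ and obtain:
\[
\int\chi(r)\,d\mathcal D=\Theta\int_0^\infty(\chi'-H\chi)\varphi\,dt=\Theta\int_0^\infty(\chi\varphi)'\,dt=0~.
\]
Thus $\mathcal D=0$. In other words, $\Delta_\mu r=(N-1)h$ weakly, where $h:=(s'/s)(r)$. The right-hand side is locally Lipschitz, so elliptic regularity and bootstrapping show that $r$ is smooth on $M$, with $\abs{\nabla r}\equiv1$.

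The Hessian of $r$ annihilates $\nabla r$. On the orthogonal complement of $\nabla r$, write $\nabla^2r=hg+U$, and let $u:=\mathrm{tr}\,U$. The equation for $r$ then reads $\langle\nabla\psi,\nabla r\rangle=(n-N)h+u$. Recall that $(s'/s)'=k^2-(s'/s)^2$ and $(N-1)k^2=-K$. By the weighted Bochner formula:
\begin{align*}
0&=\abs{\nabla^2r}^2+\langle\nabla r,\nabla\Delta_\mu r\rangle+\Ric_N(\nabla r,\nabla r)+\frac{\langle\nabla\psi,\nabla r\rangle^2}{N-n}\\
&\geq(n-1)h^2+2hu+\abs U^2+(1-N)h^2-\frac{((n-N)h+u)^2}{n-N}\\
&=\abs U^2-\frac{u^2}{n-N}\;\geq\;\frac{1-N}{n-N}\abs U^2~,
\end{align*}
where the last step uses $u^2\leq(n-1)\abs U^2$. Consequently $U=0$, and:
\begin{equation}\label{eq:Hessian}
\nabla^2r=h\,(g-dr^2)~,\qquad\langle\nabla\psi,\nabla r\rangle=(n-N)h~.
\end{equation}

Integral curves of $\nabla r$ have unit speed, and $r$ increases along them at unit rate. By properness, they remain in a compact subset of $M$ as long as $r$ stays in a compact subset of $(0,\infty)$. The flow of $\nabla r$ therefore identifies $M$ with $(0,\infty)\times\Sigma$, where $\Sigma:=\set{r=1}$ is connected since $M$ is. Integrating (\ref{eq:Hessian}) along the flow gives $g=dr^2+s(r)^2g_\Sigma$, and shows that $e^{-\psi}s(r)^{n-N}$ does not depend on $r$. Hence $\mu=\varphi(r)dr\otimes\eta$, with $\eta(\Sigma)=\Theta$.

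Finally, for $y,y'\in\Sigma$ we have $d((t,y),(t,y'))\leq s(t)\,d_\Sigma(y,y')\to0$ as $t\to0$. So all integral curves emanate from a common point $o\in S$, and $r=d(\cdot,o)$ on $M$. By density the same holds on $X$. We conclude that $S=\set o$, and that $\Sigma$ is a sphere in a proper space, hence compact.
\end{proof}

\begin{rem}
For non-smooth spaces, Theorem \ref{thm:stability} identifies the extremal sets and the distribution of $r$. We make no assertion about the metric structure of $X$ in that generality.
\end{rem}

\section{Functional Inequalities}\label{sec:functional}

\begin{cor}
If $f\in L^1(\mu)$ is locally Lipschitz on $X\setminus S$, then:
\[
\int\abs{\nabla f}d\mu\geq\int_0^\infty\Theta\,I\brac{\mu\set{\abs f>\lambda}/\Theta}d\lambda~.
\]
\end{cor}
\begin{proof}
The right-hand side of (\ref{eq:linear-f}) equals $\int_0^\infty\int_{\set{\abs f>\lambda}}H(r)\,d\mu\,d\lambda$. Bound the inner integral as in the proof of Theorem \ref{thm:main}.
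\end{proof}

The constant in our last inequality does not involve $\Theta$.

\begin{thm}
Assume that $S\neq\emptyset$, and let $p\in[1,\infty)$. Then for every Lipschitz function $f$ with compact support in $X\setminus S$:
\[
\int\abs{\nabla f}^pd\mu\geq\brac{\frac{p-N}{p}}^p\int\frac{\abs f^p}{r^p}\,d\mu~.
\]
The constant is optimal in every space with $\Theta<\infty$.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:weighted} to $\abs f^p$ with $w(t)=t^{1-p}$. As $Hw-w'\geq(p-N)t^{-p}$, we obtain:
\[
(p-N)\int\frac{\abs f^p}{r^p}\,d\mu\leq p\int\frac{\abs f^{p-1}}{r^{p-1}}\abs{\nabla f}d\mu~.
\]
The asserted inequality follows by H\"older's inequality.

Now assume that $\Theta<\infty$, and that the inequality holds with some constant $c$. Let $\chi\in C_c^\infty(0,\infty)$. Using the cutoffs $\zeta_L$, we see that the inequality applies to $f=\chi(r/\delta)$, whose slope is at most $\abs{\chi'}(r/\delta)/\delta$. By Corollary \ref{cor:density}, the density of $r_*\mu$ is $(\Theta+o(1))t^{N-1}$ as $t\to0$. Rescaling and letting $\delta\to0$, we get:
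\[
\int_0^\infty\abs{\chi'}^pt^{N-1}dt\geq c\int_0^\infty\abs\chi^pt^{N-1-p}dt~.
\]
Take $\chi(t)=t^{(p-N)/p}\chi_0(\gamma\log t)$ with a fixed non-zero $\chi_0\in C_c^\infty(\Real)$, and let $\gamma\to0$. This gives $c\leq((p-N)/p)^p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V.~Agostiniani, M.~Fogagnolo and L.~Mazzieri. Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature. \emph{Invent. Math.} 222, 2020.

\bibitem{APPS} G.~Antonelli, E.~Pasqualetto, M.~Pozzetta and D.~Semola. Asymptotic isoperimetry on non collapsed spaces with lower Ricci bounds. arXiv:2208.03739.

\bibitem{BK} Z.~M.~Balogh and A.~Krist\'aly. Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature. \emph{Math. Ann.} 385, 2023.

\bibitem{Borell} C.~Borell. Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6, 1975.

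\bibitem{BDR} L.~Brasco, G.~De Philippis and B.~Ruffini. Spectral optimization for the Stekloff--Laplacian: the stability issue. \emph{J. Funct. Anal.} 262, 2012.

\bibitem{Brendle} S.~Brendle. Sobolev inequalities in manifolds with nonnegative curvature. \emph{Comm. Pure Appl. Math.} 76, 2023.

\bibitem{CR} A.~Ca\~nete and C.~Rosales. Compact stable hypersurfaces with free boundary in convex solid cones with homogeneous densities. \emph{Calc. Var. Partial Differential Equations} 51, 2014.

\bibitem{CM} F.~Cavalletti and D.~Manini. Rigidities of isoperimetric inequality under nonnegative Ricci curvature. arXiv:2207.03423.

\bibitem{DHHT} A.~D\'{\i}az, N.~Harman, S.~Howe and D.~Thompson. Isoperimetric problems in sectors with density. \emph{Adv. Geom.} 12, 2012.

\bibitem{Han} B.-X.~Han. Sharp and rigid isoperimetric inequality in metric measure spaces with non-negative Ricci curvature. arXiv:2212.11570.

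\bibitem{Howe} S.~Howe. The log-convex density conjecture and vertical surface area in warped products. \emph{Adv. Geom.} 15, 2015.

\bibitem{KZ} A.~V.~Kolesnikov and R.~I.~Zhdanov. On isoperimetric sets of radially symmetric measures. \emph{Contemp. Math.} 545, 2011.

\bibitem{MRS} M.~Magnabosco, C.~Rigoni and G.~Sosa. Convergence of metric measure spaces satisfying the CD condition for negative values of the dimension parameter. \emph{Nonlinear Anal.} 237, 2023.

\bibitem{Mai} C.~H.~Mai. Rigidity for the isoperimetric inequality of negative effective dimension on weighted Riemannian manifolds. arXiv:1712.06904.

\bibitem{McCann} R.~J.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128, 1997.

\bibitem{Milman} E.~Milman. Beyond traditional Curvature-Dimension I: new model spaces for isoperimetric and concentration inequalities in negative dimension. \emph{Trans. Amer. Math. Soc.} 369, 2017.

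\bibitem{MR} E.~Milman and L.~Rotem. Complemented Brunn--Minkowski inequalities and isoperimetry for homogeneous and non-homogeneous measures. \emph{Adv. Math.} 262, 2014.

\bibitem{OhtaMCP} S.~Ohta. On the measure contraction property of metric measure spaces. \emph{Comment. Math. Helv.} 82, 2007.

\bibitem{Ohta} S.~Ohta. $(K,N)$-convexity and the curvature-dimension condition for negative $N$. \emph{J. Geom. Anal.} 26, 2016.

\bibitem{Sturm} K.-T.~Sturm. On the geometry of metric measure spaces II. \emph{Acta Math.} 196, 2006.

\bibitem{Wylie} W.~Wylie. A warped product version of the Cheeger--Gromoll splitting theorem. \emph{Trans. Amer. Math. Soc.} 369, 2017.

\end{thebibliography}

\end{document}
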